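\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\cs{\mathfrak c}
\newcommand\ug{\mathfrak u}
\newcommand\vg{\mathfrak v}
\newcommand\wg{\mathfrak w}
\newcommand\ad{\operatorname{ad}}
\newcommand\End{\operatorname{End}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The Two-Step Theorem for Geodesic Orbit Nilmanifolds]
{A Short Proof of the Two-Step Theorem for Geodesic Orbit Lorentz Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Riemannian geodesic orbit nilmanifold is at most $2$-step nilpotent.
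Nikolayevsky and Wolf proved the same for Lorentz nilmanifolds that are
geodesic orbit relative to a group $N \rtimes H$, provided that the derived
algebra $[\n,\n]$ is nondegenerate. We give a short proof of their theorem,
including its extension to higher signatures. For a non-null $Y$ orthogonal
to $[\n,\n]$, the geodesic orbit condition supplies a derivation that
commutes with $\ad Y$ and agrees with it on a prescribed vector of $[\n,\n]$.
For a spanning set of vectors $Y$, Lorentz signature makes this derivation
semisimple. Since $\ad Y$ is nilpotent, both operators kill the prescribed
vector.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $G$ be a Lie group acting transitively by isometries on a connected
pseudo-Riemannian manifold $(M,ds^2)$. One says that $M = G/H$ is
\emph{$G$-geodesic orbit}, or $G$-$GO$, when each geodesic is, up to
parametrization, an orbit of a $1$-parameter subgroup of $G$. Symmetric spaces
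and naturally reductive spaces are the first examples. The book \cite{BN}
covers the Riemannian theory.

This note concerns \emph{nilmanifolds} $M = G/H$ with $G = N \rtimes H$, where
$N$ is a connected nilpotent Lie group with a left-invariant metric and $H$
acts on $N$ by isometric automorphisms. The main result of Nikolayevsky and
Wolf \cite[Theorem~2]{NW} is that $N$ is at most $2$-step nilpotent when $M$
is Lorentz and $G$-$GO and the metric is nondegenerate on $[\n,\n]$. They
deduce it from a statement \cite[Theorem~1]{NW} that allows other signatures.
We give a simpler proof of both.

Section~\ref{s:prel} contains the two tools. One is the Geodesic Lemma. The
other is the fact that if a semisimple operator and a nilpotent operator
commute, then they can agree on a vector only by killing it.

In Section~\ref{s:main} we prove Theorem~\ref{th:general}, which contains all
three parts of \cite[Theorem~1]{NW}, and read off the Lorentz case as
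Theorem~\ref{th:lorentz}. The closest earlier work is the recent paper of
Chen, Zhang and Zhu \cite{CZZ}. We reprove one of their lemmas and observe that
it gives the Lorentz theorem at once, without their construction of an
auxiliary invariant metric.

In Section~\ref{s:remarks} we compare the proof with the earlier ones and
discuss the limits of the hypotheses.

\section{Preliminaries}
\label{s:prel}

Let $M = G/H$ with $G = N \rtimes H$ as above. The decomposition
$\g = \h \oplus \n$ is reductive, and $ds^2$ corresponds to a nondegenerate
inner product $\ip$ on $\n$. We regard each $A \in \h$ as an operator on $\n$,
writing $AT = [A,T]$. It is a skew-symmetric derivation. In this setting the
{\bf Geodesic Lemma} \cite{DK} reads as follows.

\begin{proposition}\label{p:geo}
The space $M$ is $G$-$GO$ exactly when each $T \in \n$ admits $A \in \h$ and
$k \in \br$ with $\<[T+A,T'],T\> = k\<T,T'\>$ for all $T' \in \n$.
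\end{proposition}

Put $L = A + kI$. Since $A$ is skew-symmetric, the condition says that for
each $T \in \n$ there is an operator $L \in \h + \br I$ with
\begin{equation}\label{eq:go}
\<LT,T'\> = \<[T,T'],T\> \quad \text{for all } T' \in \n.
\end{equation}

An operator is \emph{semisimple} if it is diagonalizable over $\bc$. A
skew-symmetric operator on a definite space is semisimple. Call a vector of an
inner product space an \emph{axis} of that space if it is non-null and its
orthogonal complement is definite (or zero). By restricting to that complement
we see that \emph{a skew-symmetric operator that kills an axis is semisimple}.
Nonzero vectors of a definite space are axes, and so are timelike vectors of a
Lorentz space. Thus both kinds of space are spanned by their axes.

The second tool is a standard piece of linear algebra.

\begin{proposition}\label{p:lin}
Let $S$ and $R$ be commuting operators on a finite-dimensional real or complex
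vector space, with $S$ semisimple and $R$ nilpotent. If $Sx = Rx$, then
$Rx = 0$.
\end{proposition}

\begin{proof}
As the operators commute, $S^jx = R^jx$ for all $j \geq 1$. This vanishes for
large $j$, and $\ker S^j = \ker S$.
\end{proof}

\section{Two-Step Nilpotence When \texorpdfstring{$[\n,\n]$}{[n,n]} is Nondegenerate}
\label{s:main}

The Riemannian $2$-step theorem is due to Gordon \cite[Theorem~2.2]{Gor}. For
Lorentz metrics nondegenerate on $[\n,\n]$, Chen, Wolf and Zhang
\cite[Theorem~7]{CWZ} narrowed the step to $1$, $2$ or $4$, and Nikolayevsky
and Wolf ruled out $4$. Parts \eqref{it:a} and \eqref{it:b} below are
\cite[Theorem~1(a),(b)]{NW}. Part \eqref{it:c} includes
\cite[Theorem~1(c)]{NW}, where $\n$ and $[\n,\n]$ are both Lorentz and so
$[\n,\n]^\perp$ is definite. In the form given here it is due to Chen, Zhang
and Zhu \cite[Propositions~2 and~3]{CZZ}.

\begin{theorem}\label{th:general}
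Consider a connected pseudo-Riemannian $G$-$GO$ nilmanifold $G/H$, with
$G = N \rtimes H$ and $N$ nilpotent, for which $\n' = [\n,\n]$ is
nondegenerate. Let $\vg$ be the orthogonal complement of $\n'$ in $\n$. Then
$[\n,\n'] = 0$ under any one of the following conditions:
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item \label{it:a} $\n'$ is definite;
\item \label{it:b} $\n'$ is Lorentz and its centralizer in $\n$ is
nondegenerate;
\item \label{it:c} $\vg$ is definite or Lorentz.
\end{enumerate}
\end{theorem}

\begin{proof}
Both summands of $\n = \n' \oplus \vg$ are preserved by $\h + \br I$, and
$\vg$ generates $\n$ because $\n$ is nilpotent. Let $X \in \n'$ and
$Y \in \vg$. With $T = X$ and $T' = Y$, equation \eqref{eq:go} reads
$\<[X,Y],X\> = 0$. So $\ad Y$ is skew-symmetric on $\n'$. Skew-symmetry passes
to commutators, and hence
\begin{equation}\label{eq:skew}
\phi(T) := (\ad T)|_{\n'} \text{ is skew-symmetric for every } T \in \n.
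\end{equation}
Under \eqref{it:a}, $\phi(T)$ is then both semisimple and nilpotent, so it is
zero. This is Gordon's argument.

Now let $L_\pm$ be operators given by \eqref{eq:go} for $T = X \pm Y$. By
\eqref{eq:skew} and $Y \perp \n'$, they satisfy
$\<L_\pm(X \pm Y),T'\> = \pm\<[Y,T'],X\>$. Letting $T'$ run over $\n'$ and
then over $\vg$, we find
\begin{equation}\label{eq:pm}
L_\pm X = \mp[Y,X], \qquad
\<L_\pm Y,Y'\> = \<[Y,Y'],X\> \quad \text{for all } Y' \in \vg.
\end{equation}
So $B = \frac12(L_- - L_+)$ sends $X$ to $[Y,X]$ and $Y$ to $0$. If $Y$ is
non-null, $\<BY,Y\> = 0$ forces the scalar part of $B$ to vanish. We have
recovered \cite[Lemma~2]{CZZ}: for $X \in \n'$ and non-null $Y \in \vg$ there
is $B \in \h$ with
\begin{equation}\label{eq:B}
BX = [Y,X] \quad \text{and} \quad BY = 0.
\end{equation}
The key point is that $B$ \emph{commutes with} $\ad Y$, because
$[B,\ad Y] = \ad(BY) = 0$.

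\smallskip

Assume \eqref{it:c}. Take any $X \in \n'$, any axis $Y$ of $\vg$, and $B$ as
in \eqref{eq:B}. Since $BY = 0$, the derivation $B$ is semisimple on $\vg$. A
nonzero bracket of eigenvectors of a derivation is again an eigenvector, so
$B$ is semisimple on $\n$. Proposition~\ref{p:lin}, with $S = B$ and
$R = \ad Y$, gives $[Y,X] = 0$. The axes of $\vg$ generate $\n$, so
$[\n,\n'] = 0$.

\smallskip

Assume \eqref{it:b}, and let $\cs = \ker\phi$ be the centralizer of $\n'$. If
$X$ is an axis of $\n'$, the nilpotent skew-symmetric operator $\phi(X)$ kills
$X$, so it is semisimple and hence zero. Thus $\n' \subset \cs$. As $\cs$ is
nondegenerate, we obtain an $\h$-invariant orthogonal decomposition
\[
\vg = \ug \oplus \wg, \quad \text{where } \ug = \cs \cap \vg
\text{ and } \wg = \cs^\perp.
\]
The second equation of \eqref{eq:pm}, with $Y \in \ug$ and $Y' \in \wg$, shows
that $[\ug,\wg] = 0$. The Jacobi identity gives
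$[\n,[\ug,\ug]] \subset [\n',\ug] = 0$. We claim that $[\wg,\wg]$ is central
as well.

Take an axis $X$ of $\n'$, any non-null $Y \in \vg$, and $B$ as in
\eqref{eq:B}. The operator $P = (B - \ad Y)|_{\n'}$ is skew-symmetric and
kills $X$. So $P$ is semisimple, and therefore so is $[P,\,\cdot\,]$ on
$\End(\n')$. Since $B - \ad Y$ is a derivation and $\phi(\n') = 0$,
\[
[P,\phi(W)] = \phi(BW - [Y,W]) = \phi(BW) \quad \text{for } W \in \wg.
\]
But $\phi$ is injective on $\wg$, so $B$ is semisimple on $\wg$. Hence the
complexification of $[\wg,\wg]$ is spanned by eigenvectors $Z$ of $B$. If
$BZ = \lambda Z$, then $(\lambda I - P)Z = [Y,Z]$, and
Proposition~\ref{p:lin}, with $S = \lambda I - P$ and $R = \phi(Y)$, gives
$[Y,Z] = 0$. The non-null vectors of $\vg$ generate $\n$, and the claim
follows.

Thus $[\vg,\vg]$ is central. Then $\vg + [\vg,\vg]$ is a subalgebra containing
$\vg$, so it equals $\n$, and $\n' = [\vg,\vg]$ is central.
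\end{proof}

A nondegenerate subspace of a Lorentz space is definite or Lorentz. So part
\eqref{it:c} alone yields the main result of \cite{NW}.

\begin{theorem}\label{th:lorentz}
Suppose that $G/H$ is a connected Lorentz $G$-$GO$ nilmanifold, with
$G = N \rtimes H$ and $N$ nilpotent, whose metric is nondegenerate on
$[\n,\n]$. Then $N$ is at most $2$-step nilpotent.
\end{theorem}

\section{Remarks}
\label{s:remarks}

The identities \eqref{eq:skew} and \eqref{eq:pm}, the latter for non-null
$X + Y$, are the starting point of the proof in \cite[Section~3]{NW}, which
follows \cite{CWZ} at that stage. That proof goes on to conjugate $\phi(\n)$
into the nilpotent part of an Iwasawa decomposition by a theorem of Mostow. It
then writes the brackets in an adapted basis and uses the Jacobi identity to
bound the codimension of $\cs$. None of these steps is needed here. In part
\eqref{it:b} we have kept the splitting of $\vg$ and the relation
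$[\ug,\wg] = 0$ from \cite{NW}, and the centrality of $[\ug,\ug]$ from
\cite[Lemma~1(a)]{CNWZ}.

The shortest earlier route to Theorem~\ref{th:lorentz} that we know is through
\cite[Lemma~1 and Proposition~2]{CZZ}. For definite $\vg$, it constructs an
$\h$-invariant positive definite inner product on $\n$ by presenting $\n$ as a
quotient of $\bigoplus_j \vg^{\otimes j}$. A density argument shows that
$\phi(Y)$ is skew-symmetric for this second metric. The case of Lorentz $\vg$
is treated separately. There \eqref{eq:B} is introduced in order to repeat the
construction for the stabilizer of $Y$ in $\h$. What is new here is the use of
$[B,\ad Y] = 0$. It settles each bracket $[Y,X]$ with a single operator, so
the tensor construction, the second metric, the density argument and the
division into cases all drop out. It also gives part \eqref{it:b}, which
\cite{CNWZ} and \cite{CZZ} quote from \cite{NW}.

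Theorem~\ref{th:general} contains the $2$-step theorem in signature $(n-2,2)$
\cite[Theorem~1]{CNWZ}. Indeed, in that signature either $\n'$ is definite or
$\vg$ has at most one negative square. It cannot be extended to signature
$(n-3,3)$: there is a $4$-step $G$-$GO$ nilmanifold with $\n'$ of signature
$(2,1)$ and $\vg$ of signature $(3,2)$ \cite[Section~3]{CZZ}. The same example
shows that the condition on the centralizer cannot be omitted from
\eqref{it:b}. Finally, when $\n'$ is degenerate the step is unbounded even in
Lorentz signature \cite[Section~5]{NW}.

\end{document}
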